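# Invariant Curves of Magnetic Billiards with Rough Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged particle bouncing inside a plane domain in a strong constant magnetic field, and ask how smooth the boundary must be for invariant tori to exist. Berglund and Kunz obtained such tori for convex boundaries of class $C^6$.

We prove that $3+\alpha$ derivatives in $L^1$ suffice, for any $\alpha>0$ and without convexity, for a set of Larmor radii having density one at zero. The torus lies near normal incidence, where the twist condition fails, and it rules out ergodicity. The exponent 3 is optimal: a generic strictly convex boundary with three derivatives in $L^1$ has no Lipschitz torus in any nonzero field.

With $4+\alpha$ derivatives in $L^1$, tori exist in every sufficiently strong field, and the Robnik–Berry adiabatic invariant is conserved for all times.

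**Key words:** magnetic billiards, shearless curve, KAM theory, optimal regularity, adiabatic invariant

## 1 Introduction

A charged particle in a constant magnetic field, perpendicular to the plane, moves on circles of Larmor radius $\mu$. Confining it to a domain $Q$ by specular reflections gives the magnetic billiard of Robnik and Berry [15].

Whether this system can be ergodic depends on the smoothness of $\partial Q$. Berglund and Kunz [3] proved that convex $C^6$ boundaries carry invariant tori of skipping trajectories. The survey [2] states this result for $C^5$, and Zharnitsky [17] gave another approach to such tori. In strong fields, [3] also constructs adiabatic invariants, valid for times of order $\mu^{3-k}$ if $\partial Q$ is $C^k$, and for exponentially long times if it is analytic. Here we determine, in the scale of $L^1$ Sobolev spaces, the smoothness at which tori first appear in strong fields.

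Sections 2 and 3 define the classes of boundaries and describe the bouncing map. Section 4 contains the existence results. Theorem 1 gives an invariant curve for most strong fields when the boundary has $3+\alpha$ derivatives in $L^1$. This covers $C^{3+\alpha}$ boundaries, and some that are no better than $C^{2+\alpha}$. Theorem 2 shows that one more derivative gives adiabatic invariance for infinite times, in every strong field. Both follow from a theorem on maps of the annulus, Theorem 3, whose proof occupies section 6.

In section 5 we show that Theorem 1 fails for $\alpha=0$ (Theorem 4).

## 2 Definition of the billiards

Let $Q\subset\mathbb C$ be bounded by a simple closed curve $z(s)$, positively oriented and parametrized by arclength. We write $z'=e^{i\tau}$ and $\kappa=\tau'$. Except in section 5, the length is $|\partial Q|=1$.

The particle turns counterclockwise. A collision is described by a point $(s,\theta)$ of the annulus $\mathbb R/\mathbb Z\times(0,\pi)$, the outgoing direction being $\tau(s)+\theta$. The bouncing map $T$ sends each collision to the next, and preserves $\sin\theta\,ds\,d\theta$.

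Throughout, $0<\alpha\le\frac12$ and $\delta=\alpha/20$. For $k=3,4$, we say that $\partial Q$ is of **class $B^{k+\alpha}$** if $\kappa\in W^{k-2,1}$ and
$$\int_0^1|\kappa^{(k-2)}(s+t)-\kappa^{(k-2)}(s)|\,ds\le C|t|^\alpha\quad\text{for all }t. \tag{1}$$
This class contains $C^{k+\alpha}$ and the Sobolev class $W^{k+\alpha,1}$. The class $B^{3+\alpha}$ also contains $C^2$ curves made of finitely many smooth arcs, and it allows singularities $|s-s_0|^\alpha$ of the curvature.

The centres of the outgoing and incoming Larmor circles are
$$O^\pm(s,\theta)=z(s)+i\mu e^{i(\tau(s)\pm\theta)}.$$
Consider a curve $\xi\mapsto(S(\xi),\Theta(\xi))$, where $S$ is increasing and bi-Lipschitz, $S(\xi+1)=S(\xi)+|\partial Q|$, and $\Theta$ is Lipschitz and 1-periodic with values in $(0,\pi)$. We call it a **Lipschitz torus** if, for some real $\omega$,
$$O^+(S,\Theta)(\xi+\omega)=O^-(S,\Theta)(\xi)\quad\text{for all }\xi. \tag{2}$$
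This holds whenever $T$ acts on the curve by $\xi\mapsto\xi-\omega$. If $T$ acts in this way, $S$ and $\Theta$ are $C^1$, and $\omega$ is irrational, we speak of a **KAM curve**.

The letter $C$ and the symbol $O(\cdot)$ stand for constants independent of $\mu$ and of the parameters $\varepsilon$ and $j$ introduced below.

## 3 The bouncing map

For small $\mu$ the particle travels backwards along the boundary, so we work with $T^{-1}$. Given $s$ and a small $h$, define $\ell\approx1$ and $b\approx0$ by
$$\Delta(u)=\tau(s+uh)-\tau(s),\qquad \ell\cos b=\int_0^1\cos\Delta\,du,\qquad \ell\sin b=\int_0^1\sin\Delta\,du .$$
The chord from $z(s)$ to $z(s+h)$ is then $h\ell e^{i(\tau(s)+b)}$.

**Proposition 1.** *Let $\partial Q$ be $C^2$ and $\mu$ small. Then $T$ is a homeomorphism of the annulus, and $(s_+,\theta_+)=T^{-1}(s,\theta)$ is given by*
$$s_+=s+h,\qquad \theta_+=\theta+2b-\Delta(1),\qquad h=2\mu\,\frac{\sin(\theta+b)}{\ell}, \tag{3}$$
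*where $h$ is the unique solution with $|h|\le3\mu$. Formula (3) defines a map for any $\tau$ with continuous periodic derivative, whether or not the curve closes. For this map, $\cos\theta_+ds_+-\cos\theta\,ds$ is the differential of a function periodic in $s$.*

The proof is in appendix A. The last assertion is the generating function property of [3].

Since $\theta_+-\theta=O(\mu)$, an invariant graph lying in a fixed compact part of the annulus has both its sides invariant when $\mu$ is small.

## 4 Rough boundaries in a strong field

### 4.1 Qualitative behaviour

In zero field, invariant curves near the boundary are due to Lazutkin [10], and Douady [5] lowered the required smoothness. These results and those of [3] rest on twist theorems. For twist maps, curves with frequency of constant type persist under perturbations small in $C^{3+\epsilon}$, but not in $C^{3-\epsilon}$ (Herman [8]; see also [11]). The bouncing map has one derivative fewer than the boundary, so these theorems ask for about four derivatives of $\partial Q$.

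To leading order, (3) is $(s,\theta)\mapsto(s+2\mu\sin\theta,\theta)$. The twist vanishes at $\theta=\pi/2$, a region that [3] excludes when applying Moser's theorem. Invariant curves at an extremum of the frequency are called shearless. Their persistence in analytic families was established in [4, 6].

The following count explains why this degeneracy helps. At length scale $\sigma$, the relevant harmonics have order $1/\sigma$ and the small divisors have size about $\sigma$. To avoid resonances, the frequency must stay constant to within $\sigma^2$. With twist, this confines us to a strip of height $\sigma^2$. At an extremum of the frequency, a strip of height $\sigma$ is allowed, which saves one derivative. The price is that the frequency must be tuned through $\mu$.

Moreover, Fourier coefficients are bounded by an $L^1$ norm, and the sum of the inverse divisors exceeds the bound on its largest term only by a logarithm. Smoothness in $L^1$ is therefore enough.

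### 4.2 Invariant curves and adiabatic invariants

**Theorem 1.** *Let $\partial Q$ be of class $B^{3+\alpha}$. There is a set $\mathcal M\subset(0,\infty)$ with*
$$\big|(0,\varepsilon]\setminus\mathcal M\big|\le C\varepsilon^{1+\delta}\quad\text{for all small }\varepsilon,$$
*such that for each $\mu\in\mathcal M$ the billiard has a KAM curve with $|\Theta-\pi/2|\le C\sqrt\mu$.*

For these fields the annulus splits into two invariant parts of nearly equal measure, so the billiard is not ergodic.

Our second result concerns the Robnik–Berry invariant, in the form given in [3]:
$$J(s,\theta)=\theta+\tfrac13\mu\,\kappa(s)\sin\theta .$$

**Theorem 2.** *Let $\partial Q$ be of class $B^{4+\alpha}$, and let $\mathcal J$ be a compact subset of $(0,\pi)\setminus\{\pi/2\}$. For every sufficiently small $\mu$, each orbit with $\theta_0\in\mathcal J$ lies between two KAM curves and satisfies*
$$|J(s_n,\theta_n)-J(s_0,\theta_0)|\le C\mu^{1+\delta}\quad\text{for all }n\in\mathbb Z .$$
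*Consequently $\sup|\theta_n-\theta_0|$, taken over all orbits and all $n$, tends to zero with $\mu$.*

For comparison, the estimate of [3] for $C^4$ boundaries controls $J$ up to $O(\mu)$ during a time of order $1/\mu$. The use of invariant curves to make adiabatic invariance perpetual goes back to Arnold [1].

### 4.3 Analytic approximation

Fix a real even function $k$ whose Fourier transform is smooth, equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $k_\sigma(s)=\sigma^{-1}k(s/\sigma)$. For small $\varepsilon$, set
$$\sigma_j=\varepsilon^{(1+\delta)^j},\qquad \tau_j=k_{\sigma_j}*\tau\qquad(j\ge0),$$
and let $f_j$ be the map (3) built from $\tau_j$.

Fix $A\ge1$. For real $s$, $\theta\in(0,\pi)$ and $\mu\in(0,\varepsilon]$, let $V_j(s,\theta,\mu)$ be the polydisc with this centre and radii $A\sigma_j$, $A\sigma_j/\sqrt\varepsilon$, $A\sigma_j^2$.

**Proposition 2.** *Let $\partial Q$ be of class $B^{m+1+\alpha}$, with $m=2$ or $3$, and let $\varepsilon$ be small.*

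1. *The map $f_j$ is holomorphic on the union of the $V_j$, with $|h|\le C\varepsilon$ and $|\mathrm{Im}\,h|\le\sigma_j$. At real points, $f_j\to T^{-1}$ uniformly.*
2. *Let $(s(\xi),\theta(\xi))$, $\xi\in\mathbb R/\mathbb Z$, be a real curve going once around the annulus, with $\frac14\le s'\le2$ and $|\theta'|\le A/\sqrt\varepsilon$. Then*
$$\int_0^1\sup_{V_{j+1}(s(\xi),\theta(\xi),\mu)}|f_{j+1}-f_j|\,d\xi\le C\sigma_j^{m+\alpha}.$$

The proof is in appendix B. We now state the theorem on maps to which these estimates will be applied. Put
$$a_j=\sigma_j^{2+4\delta},\qquad r_j=\begin{cases}a_j^{1/2}&\text{if }m=2,\\ a_j&\text{if }m=3,\end{cases}\qquad \gamma=\frac{r_0}{\sigma_0}.$$
Let $I\subset[\varepsilon/C_0,C_0\varepsilon]$ be a compact interval of parameters $\nu$. Let $B_j(x,y,\nu)$ be the polydisc with centre $(x,y,\nu)$ and radii $4\sigma_j$, $4\gamma\sigma_j$, $2a_j$. Let $U_j$ be the union of these polydiscs over all centres in $\mathbb R\times[-r_0,r_0]\times I$.

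A $C^1$ curve $K=(K^x,K^y):\mathbb R\to\mathbb R^2$ is **admissible** if
$$K(\xi+1)=K(\xi)+(1,0),\qquad |(K^x)'-1|\le\tfrac12,\qquad|K^y|\le r_0,\qquad|(K^y)'|\le\gamma .$$

**Theorem 3 (Invariant curves for maps).** *Let $F_j:U_j\to\mathbb C^2$ be holomorphic, real at real points, and commute with $x\mapsto x+1$. Suppose that $F_j\to F$ uniformly on $\mathbb R\times[-r_0,r_0]\times I$, and that the following hold.*

**(H1)** *$F_0=(x+\Omega_0(y,\nu),y)+P_0$, where $\Omega_0$ is holomorphic and real at real points, $\Omega_0(0,\nu)=\nu$, and for $\nu\in I$*
$$\int_0^1\sup_{B_0(x,0,\nu)}|P_0^x|\,dx\le C_0\varepsilon^{2+\alpha},\qquad\int_0^1\sup_{B_0(x,0,\nu)}|P_0^y|\,dx\le C_0\varepsilon^{m+\alpha}.$$
*If $m=2$, then $\partial_y\Omega_0(0,\nu)=0$ and $|\partial_y^2\Omega_0+1|\le\frac14$. If $m=3$, then $|\partial_y\Omega_0|\le C_0$.*

**(H2)** *For every $\nu\in I$ and every admissible $K$,*
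$$\int_0^1\sup_{B_{j+1}(K(\xi),\nu)}|F_{j+1}-F_j|\,d\xi\le C_0\sigma_j^{m+\alpha}.$$

**(H3)** *On $U_0$ there is a periodic holomorphic 1-form $\lambda$ in $(x,y)$, depending on $\nu$, with $d\lambda=\zeta\,dy\wedge dx$ and $|\zeta-1|\le\frac14$. Each $F_j$ preserves the integral of $\lambda$ along curves closed modulo $(1,0)$, whenever the image curve lies in $U_0$.*

*If $\varepsilon$ is small in terms of $C_0$ and $\alpha$, there is a compact set $E\subset I$ such that*
$$|I'\setminus E|\le C\big(\varepsilon^\delta|I'|+\varepsilon^{2+2\delta}\big)\quad\text{for every interval }I'\subset I. \tag{4}$$
*For each $\nu\in E$, there are an admissible $K$ and an irrational $\omega$ with $F(K(\xi),\nu)=K(\xi+\omega)$.*

We will check (H1) by means of the expansions
$$\ell=1+O(\varepsilon^2),\qquad b=\int_0^1\Delta\,du+O(\varepsilon^3), \tag{5}$$
which follow from $\Delta=O(\varepsilon)$. We write $\kappa_0=\tau_0'$. By estimate (13) of appendix B, the supremum of $|\kappa_0^{(m-1)}|$ over a disc of radius $O(\varepsilon)$ has bounded integral with respect to the real centre of the disc.

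### 4.4 Near normal incidence

To prove Theorem 1, take $m=2$, $I=[\varepsilon,2\varepsilon]$, and
$$\nu=2\mu,\qquad x=s,\qquad y=\sqrt\nu\,(\theta-\pi/2).$$
Let $F_j$ be $f_j$ in these variables. For a suitable $A$, each $B_j$ corresponds to a subset of the $V_j$ with the same centre, and admissible curves satisfy the conditions of Proposition 2. This gives (H2).

Take $\lambda=-\sqrt\nu\cos\theta\,ds$, for which $\zeta=\cos(y/\sqrt\nu)=1+O(\varepsilon)$. Then (H3) follows from Proposition 1 by analytic continuation.

Finally, let $\Omega_0=\nu\sin\theta=\nu\cos(y/\sqrt\nu)$. Since $\cos\theta=O(\sqrt\varepsilon)$ on $U_0$, formulas (3) and (5) give
$$P_0^x=O(\varepsilon^{5/2}),\qquad P_0^y=\sqrt\nu\,\big(2b-\Delta(1)\big)=O\big(\varepsilon^{5/2}(1+\sup|\kappa_0'|)\big),$$
where the supremum is over a disc of radius $O(\varepsilon)$ about $s$. As $\alpha\le\frac12$, (H1) holds.

Theorem 3 yields a KAM curve with $|\Theta-\pi/2|\le r_0/\sqrt\varepsilon\le\sqrt\varepsilon$ for all $\mu\in[\varepsilon/2,\varepsilon]$ outside a set of measure $O(\varepsilon^{1+\delta})$. Summing over dyadic values of $\varepsilon$ proves Theorem 1. ∎

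### 4.5 Oblique incidence

To prove Theorem 2, fix $\mu$ and take $m=3$, $\varepsilon=\mu$. In complex neighbourhoods of width $O(\mu)$, the functions $\tau_0-2\pi s$, $\kappa_0$ and $\kappa_0'$ are bounded. Let $M=1+\sup|\kappa_0''|$, over a disc of radius $O(\mu)$ about $s$. By (5) and Taylor's formula, $f_0$ satisfies
$$h=2\mu\sin\theta+\mu^2\kappa_0\sin2\theta+O(\mu^3),\qquad \theta_+-\theta=-\tfrac23\mu^2\kappa_0'\sin^2\theta+O(\mu^3M).$$
Introduce the variables
$$x=s-\tfrac23\mu\cos\theta\,(\tau_0(s)-2\pi s),\qquad \tilde J=\theta+\tfrac13\mu\kappa_0(s)\sin\theta .$$
This change is real, and its derivative is $\mathrm{Id}+O(\mu)$. Substitution gives
$$x_+-x=\Omega(\tilde J)+O(\mu^3),\qquad \tilde J_+-\tilde J=O(\mu^3M),\qquad \Omega(J)=2\mu\sin J+\tfrac{4\pi}3\mu^2\sin2J .$$

Take a compact interval in $(0,\pi)\setminus\{\pi/2\}$. On it, $\Omega$ and $|\Omega'|$ are comparable to $\mu$. Let $I$ be its image under $\Omega$, and let $\nu\mapsto J_\nu$ be the inverse function. This is holomorphic within a distance of order $\mu$ from $I$, with derivative $O(1/\mu)$. Set
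$$y=\mu(\tilde J-J_\nu),\qquad \Omega_0=\Omega(J_\nu+y/\mu),\qquad \lambda=-\frac{\mu\cos\theta}{\sin J_\nu}\,ds .$$
Then $P_0^x=O(\mu^3)$ and $P_0^y=O(\mu^4M)$, which gives (H1). On $B_j$, the variables $s$ and $\theta$ vary by $O(\sigma_j)$, and admissible curves again satisfy the conditions of Proposition 2. This gives (H2). Since $\zeta=1+O(\mu)$, (H3) holds as well.

By (4), every subinterval of $I$ of length $\mu^{2+\delta}$ meets $E$. The gaps between the levels $J_\nu$, $\nu\in E$, are therefore $O(\mu^{1+\delta})$. On the corresponding KAM curve we have $|\tilde J-J_\nu|\le r_0/\mu=\mu^{1+4\delta}$. Also $J-\tilde J=O(\mu^2)$, because $\kappa$ is Lipschitz.

Cover a neighbourhood of $\mathcal J$ by two such intervals. As $J$ increases with $\theta$, each orbit starting in $\mathcal J$ is trapped between two curves on which $J$ is within $O(\mu^{1+\delta})$ of its initial value. The last assertion of the theorem follows by letting $\mathcal J$ exhaust $(0,\pi)\setminus\{\pi/2\}$. ∎

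## 5 Boundaries at the threshold

In zero field, Hubacher [9] showed that a jump of the curvature destroys the caustics near the boundary, and Gruber [7] used Baire's theorem to exclude caustics for typical convex tables. The next result is in the same spirit. Its proof uses no twist condition and applies to the whole annulus.

Describe a strictly convex table by its radius of curvature $\rho(\tau)$. Let $\mathcal X$ be the set of positive $\rho\in W^{1,1}(\mathbb R/2\pi\mathbb Z)$ with $\int\rho e^{i\tau}d\tau=0$. This is an open subset of a Banach space. Its tables are $C^2$ and have three derivatives in $L^1$.

**Theorem 4.**

1. *If $\partial Q$ is $C^1$ and $\kappa$ is Lipschitz apart from exactly one jump, there is no Lipschitz torus for any $\mu>0$.*
2. *For a residual set of $\rho\in\mathcal X$, there is no Lipschitz torus for any $\mu>0$.*

**Proof.** 1. Suppose that (2) holds, and that the jump is at $S(0)$. The derivatives of $O^\pm$ along the torus are the bounded functions
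$$v^\pm=e^{i\tau}\big[S'-\mu(\kappa S'\pm\Theta')e^{\pm i\Theta}\big],$$
and $v^+(\xi+\omega)=v^-(\xi)$ almost everywhere. Define
$$W_t(\xi)=\mathrm{Im}\big(\overline{v^+(\xi)}\,v^+(\xi+t)\big).$$
Continuity of translations in $L^1$ gives $\|W_t\|_{L^1}\to0$ as $t\to0$.

Freezing $\tau$ and $\Theta$ at $\xi$ changes $v^\pm(\xi+t)$ by $O(t)$. After this, the terms containing $\Theta'$ cancel in the following difference:
$$W_t(\xi+\omega)-W_t(\xi)=2\mu\sin\Theta(\xi)\,S'(\xi)S'(\xi+t)\big[\kappa(S(\xi+t))-\kappa(S(\xi))\big]+O(t).$$
For small $t>0$, this increment has modulus at least some $c>0$ almost everywhere on $I_t=(-t,0)$. It has modulus at most $Ct$ almost everywhere else on the circle. In this proof the constants may depend on the torus and on $\mu$.

If $\omega=p/q$ in lowest terms and $t<1/q$, an orbit starting in $I_t$ visits $I_t$ once per period. The increments over a period sum to zero, so $c\le Cqt$. This is false for small $t$.

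If $\omega$ is irrational, let $q$ be a large denominator of its continued fraction. Then $\mathrm{dist}(n\omega,\mathbb Z)>1/(2q)$ for $0<|n|<q$. Take $t=\beta/q$, where $\beta=\min(\frac12,\frac c{4C})$, so that any $q$ consecutive translates $I_t+n\omega$ are disjoint.

For almost every $\xi\in I_t$, one of $|W_t(\xi)|$ and $|W_t(\xi+\omega)|$ is at least $c/2$. Iterating backwards in the first case and forwards in the second, we find $|W_t|\ge c/4$ at $q$ of the points $\xi+n\omega$, $-q<n\le q$. Integration over $I_t$ gives $2\|W_t\|_{L^1}\ge\beta c/4$. This is a contradiction as $q\to\infty$.

2\. Let $\mathcal X_n$ consist of the tables having a Lipschitz torus with
$$\tfrac1n\le\mu\le n,\qquad\tfrac1n\le S'\le n,\qquad|\Theta'|\le n,\qquad\tfrac1n\le\Theta\le\pi-\tfrac1n .$$
Suppose that $\rho_l\in\mathcal X_n$ are uniformly bounded above and away from zero, and converge in $L^1$. Then the functions $z(s)$ and $\tau(s)$ converge locally uniformly. By the Arzelà–Ascoli theorem, (2) passes to the limit along a subsequence, so the limit table has a Lipschitz torus with the same bounds. In particular $\mathcal X_n$ is closed.

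If $\mathcal X_n$ had nonempty interior, that interior would contain a smooth $\rho$. Let $\psi$ be a $2\pi$-periodic sawtooth with one jump and with its first harmonics removed, and let $\psi_l$ be its mollifications. These are bounded in $W^{1,1}$. For a small fixed $\beta>0$, all the tables $\rho+\beta\psi_l$ would lie in $\mathcal X_n$. Their limit $\rho+\beta\psi$ would have a Lipschitz torus, contradicting part 1. Baire's theorem completes the proof. ∎

## 6 Proof of the theorem for maps

The scheme combines Arnold's iteration [1] with Moser's smoothing method [12], and treats parameters on complex neighbourhoods as in [13]. Summing the small divisors, instead of bounding each one, is an idea of Rüssmann [16]. Integral norms were used to lower smoothness assumptions by Herman [8] and Pöschel [14]. What is specific here is the use of an $L^1$ norm on strips whose height is adapted to the critical point of the frequency.

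### 6.1 Domains and norms

For $v$ in $\mathbb C^2$ or $\mathbb C^3$, set $|v|_j=\max(|v^x|/\sigma_j,\,|v^y|/r_j,\,|v^\nu|/a_j)$. We will construct compact sets $I=E_0\supset E_1\supset\cdots$ and work on the domains
$$D_j(t)=\{(\xi,\eta,\nu):\ |\mathrm{Im}\,\xi|<t\sigma_j,\ |\eta|<tr_j,\ \mathrm{dist}(\nu,E_j)<ta_j\}.$$
The parameter $\nu$ is never transformed. All maps below are holomorphic, real at real points, and compatible with $\xi\mapsto\xi+1$.

For a periodic $f:D_j(t)\to\mathbb C^2$, define
$$\|f\|_{j,t}=\sup_\nu\int_0^1\sup\big\{|f(\xi,\eta,\nu)|_j:\ |\xi-x|<t\sigma_j,\ |\eta|<tr_j\big\}\,dx .$$
Cauchy's inequalities can be applied under this integral. For fixed $t'<t\le2$, we also have
$$|\hat f_n|_j\le\|f\|_{j,t}\,e^{-2\pi|n|t\sigma_j},\qquad \sup_{D_j(t')}|f|_j\le C\sigma_j^{-1}\|f\|_{j,t}. \tag{6}$$
The first bound comes from shifting the contour. The second holds because each point of $D_j(t')$ is counted for an interval of $x$ of length $2(t-t')\sigma_j$.

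We will invert maps locally as follows. Suppose that $|D\Phi^{-1}v|_j\le L$ on $D_j(t)$, where $D\Phi$ is the derivative in $(\xi,\eta)$. Let $p\in D_j(t')$ and $L<t-t'$. Solving $\dot p=D\Phi(p)^{-1}v$ up to time 1 gives a point $\tilde p$, holomorphic in the data, with
$$\Phi(\tilde p)=\Phi(p)+v,\qquad|\tilde p-p|_j\le L. \tag{7}$$

The induction hypothesis concerns maps $\Phi_j$ on $D_j(2)$ and $G_j=(\xi+\Omega_j(\eta,\nu),\eta)+P_j$ on $D_j(1)$.

**(i)** $G_j$ maps $D_j(1)$ into $D_j(2)$, and
$$F_j\circ\Phi_j=\Phi_j\circ G_j,\qquad\|P_j\|_{j,1}\le\sigma_j^{1+10\delta}.$$

**(ii)** The curve $K_j=\Phi_j(\cdot,0,\nu)$ is admissible for $\nu\in E_j$. With $\Phi_j'$ denoting the derivative in all three variables,
$$|\Phi_j'v|_0\le2\frac{\sigma_j}{\sigma_0}|v|_j,\qquad|D\Phi_j^{-1}v|_j\le\frac{2|v|}{r_j},\qquad|\det D\Phi_j-1|\le\tfrac1{10}.$$

**(iii)** Put $\omega_j=\Omega_j(0,\cdot)$. The function $\omega_j(\nu)-\nu$ is bounded by $\varepsilon^2$ and is $\frac12$-Lipschitz. If $m=2$, then $\partial_\eta\Omega_j(0,\nu)=0$ and $|\partial^2_\eta\Omega_j+1|\le\frac12$. If $m=3$, then $|\partial_\eta\Omega_j|\le2C_0$.

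By (ii), for real $x$ and $\nu_*\in E_j$, the map $\Phi_j$ sends the $|\cdot|_j$-ball of radius 2 about $(x,0,\nu_*)$ into $B_j(K_j(x),\nu_*)$. By (iii), for both values of $m$,
$$|\partial_\eta\Omega_j|\le Ca_j/r_j,\qquad|\mathrm{Im}\,\Omega_j|\le Ca_j .$$

For $j=0$, take $\Phi_0=\mathrm{id}$. Hypothesis (H1) gives $\|P_0\|_{0,2}=O(\varepsilon^{1+16\delta})$, so (i) follows from (6). Conditions (ii) and (iii) hold with room to spare. We shall see that step $j$ changes the constants in (ii) and (iii) by $O(\sigma_j^{6\delta})$. Since $\sum_j\sigma_j^{6\delta}\to0$ as $\varepsilon\to0$, these conditions persist.

### 6.2 Construction of the change of variables

We drop the index $j$ where possible. Put $d=\sigma^{1+2\delta}$ and $N=\sigma^{-1-\delta}$, and define
$$E_{j+1}=\{\nu\in E_j:\ \mathrm{dist}(n\omega_j(\nu),\mathbb Z)\ge d\ \text{ for }1\le n\le N\}.$$
Let $D(t)$ and $\|\cdot\|_t$ denote the domains and norms at scale $j$, restricted to $\mathrm{dist}(\nu,E_{j+1})<ta$.

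On $D(1)$, $\Omega$ is within $Ca$ of $\omega_j(\nu_*)$ for some $\nu_*\in E_{j+1}$. Since $Na=\sigma^\delta d$, it follows that
$$|e^{2\pi in\Omega}-1|\ge\mathrm{dist}(n\omega_j(\nu_*),\mathbb Z)\qquad(0<|n|\le N).$$
The points $n\omega_j(\nu_*)$, $0\le n\le N$, are $d$-separated on the circle. Therefore
$$\sum_{0<|n|\le N}|e^{2\pi in\Omega}-1|^{-1}\le Cd^{-1}\log N. \tag{8}$$

Let $\mathcal N=(\xi+\Omega,\eta)$. Write $\langle P\rangle$ for the mean of $P$ in $\xi$, and $\Pi P$ for the sum of its harmonics with $0<|n|\le N$. We solve $w\circ\mathcal N-D\mathcal N\,w=\Pi P$ by setting, for these $n$,
$$\hat w^y_n=\frac{\hat P^y_n}{e^{2\pi in\Omega}-1},\qquad\hat w^x_n=\frac{\hat P^x_n+\partial_\eta\Omega\,\hat w^y_n}{e^{2\pi in\Omega}-1}.$$
The additional term in the second numerator is harmless, because
$$\frac{|\partial_\eta\Omega\,\hat w_n^y|}{\sigma}\le C\frac{a}{\sigma d}\frac{|\hat P_n^y|}{r}=C\sigma^{2\delta}\frac{|\hat P_n^y|}{r}.$$
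Thus (6) and (8) give
$$\sup_{D(1)}|w|_j\le Cd^{-1}\sigma^{1+10\delta}\log N\le\sigma^{7\delta}.$$

Put $\Psi=\mathrm{id}+w$. The defect $e=G\circ\Psi-\Psi\circ(\mathcal N+\langle P\rangle)$ equals
$$e=(P\circ\Psi-P)+(P-\langle P\rangle-\Pi P)+(q,0)-\big(w\circ(\mathcal N+\langle P\rangle)-w\circ\mathcal N\big),$$
where $q=\Omega(\eta+w^y)-\Omega(\eta)-\partial_\eta\Omega\,w^y$. We estimate these four terms in $\|\cdot\|_{0.8}$.

- The first and the last are $O(\sigma^{7\delta}\sigma^{1+10\delta})$, by Cauchy's inequality.
- The second is $O(\sigma^{-1}e^{-\sigma^{-\delta}})$, by (6).
- The third is $O(a\sigma^{14\delta}/\sigma)=O(\sigma^{1+18\delta})$, since $|\partial_\eta^2\Omega|\le Ca/r^2$ on $D(0.9)$.

Hence $\|e\|_{0.8}=O(\sigma^{1+17\delta})$, and $|e|_j=O(\sigma^{17\delta})$ on $D(0.7)$. Applying (7) to $\Psi$, we obtain on $D(0.7)$ a map $\tilde G=\mathcal N+\langle P\rangle+R$ such that
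$$\Psi\circ\tilde G=G\circ\Psi,\qquad\|R\|_{0.7}=O(\sigma^{1+17\delta}),\qquad\sup|R|_j=O(\sigma^{17\delta}). \tag{9}$$

### 6.3 Absence of drift

We next show that $c=\langle P^y\rangle$ is as small as $R$. Let $\tilde\Omega=\Omega+\langle P^x\rangle$ and $\tilde\lambda=(\Phi_j\circ\Psi)^*\lambda$. By (ii), $d\tilde\lambda=\tilde\zeta\,d\eta\wedge d\xi$ with $|\tilde\zeta-1|\le\frac12$ on $D(0.9)$. By (H3), (i) and (9), $\tilde G$ preserves the integrals of $\tilde\lambda$ along closed curves.

Fix $(\eta,\nu)$ as in $D(0.7)$. For real $\xi$ and $0\le t\le1$, consider
$$H(\xi,t)=\big(\xi+\tilde\Omega+tR^x,\ \eta+t(c+R^y)\big).$$
The curve $H(\cdot,1)$ is the image under $\tilde G$ of the circle $\xi\mapsto(\xi,\eta)$. The curve $H(\cdot,0)$ is a translate of that circle in $\xi$, and has the same integral by Cauchy's theorem. Stokes' formula therefore gives
$$\int_0^1\!\!\int_0^1\tilde\zeta(H)\big[(c+R^y)(1+t\partial_\xi R^x)-tR^x\partial_\xi R^y\big]\,d\xi\,dt=0 .$$
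Here $\partial_\xi R^x=O(\sigma^{17\delta})$ and $|R^x|\le\sigma$. Also, the integrals of $|R^y|$ and $\sigma|\partial_\xi R^y|$ are $O(r\|R\|_{0.7})$. It follows that $|c|/r=O(\|R\|_{0.7})$, and so
$$\tilde G=(\xi+\tilde\Omega,\eta)+\tilde R,\qquad\|\tilde R\|_{0.7}=O(\sigma^{1+17\delta}). \tag{10}$$

### 6.4 Evolution of the bounds

We have $|\langle P^x\rangle|\le\sigma^{2+10\delta}=a\sigma^{6\delta}$. On $D(0.9)$, Cauchy's inequality shows that the derivative of $\Omega$ bounded in (iii) changes by $O(\sigma^{6\delta})$.

If $m=3$, set $\eta_*=0$. If $m=2$, the map $\eta\mapsto\eta+\partial_\eta\tilde\Omega$ is a contraction of the disc $|\eta|\le r/2$, with value $O(r\sigma^{6\delta})$ at $0$. Let $\eta_*(\nu)=O(r\sigma^{6\delta})$ be its fixed point, which is the critical point of $\tilde\Omega$. Define
$$Z(\xi,\eta)=\Psi(\xi,\eta+\eta_*),\qquad\Phi_{j+1}=\Phi_j\circ Z,\qquad\Omega_{j+1}(\eta,\nu)=\tilde\Omega(\eta+\eta_*,\nu).$$

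In both cases $\omega_{j+1}-\omega_j=O(a\sigma^{6\delta})$ when $\mathrm{dist}(\nu,E_{j+1})<0.7a$. On the $2a_{j+1}$-neighbourhood of $E_{j+1}$, this difference has Lipschitz constant $O(\sigma^{6\delta})$. Indeed, we use Cauchy's inequality for points closer than $a/4$, and the uniform bound for the others. This propagates (iii).

Next, $|Z-\mathrm{id}|_j=O(\sigma^{6\delta})$ on $D(0.6)$. Its derivative, measured in $|\cdot|_j$, obeys the same bound on $D(0.5)\supset D_{j+1}(2)$. Together with
$$|v|_j\le\frac{\sigma_{j+1}}{\sigma_j}|v|_{j+1}\quad(v\in\mathbb C^3),\qquad|v|_{j+1}\le\frac{r_j}{r_{j+1}}|v|_j\quad(v\in\mathbb C^2),$$
this propagates the three inequalities in (ii). Moreover,
$$|K_{j+1}-K_j|_0=O(\sigma_j^{1+6\delta}/\sigma_0)\quad\text{for }|\mathrm{Im}\,\xi|<\sigma_j/2 . \tag{11}$$
By Cauchy's inequality, $(K^x)'$ changes by $O(\sigma^{6\delta})$ and $(K^y)'$ by $O(\gamma\sigma^{6\delta})$. So $K_{j+1}$ is admissible.

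It remains to prove (i). Let $G'$ be $\tilde G$ conjugated by the translation $\eta\mapsto\eta+\eta_*$. Then $F_j\circ\Phi_{j+1}=\Phi_{j+1}\circ G'$. Since $r_j/r_{j+1}\le\sigma^{-3\delta}$, (10) gives
$$\|G'-(\xi+\Omega_{j+1},\eta)\|_{j+1,2}=O(\sigma^{1+14\delta}).$$
By (6), $G'$ maps $D_{j+1}(1)$ into $D_{j+1}(3/2)$.

Put $v=(F_{j+1}-F_j)\circ\Phi_{j+1}$, and apply (H2) to the curves $K_{j+1}$. The integral defining $\|\cdot\|_{j+1,2}$, with $|v|/r_{j+1}$ in place of $|f|_{j+1}$, is
$$O(\sigma^{m+20\delta}/r_{j+1})=O(\sigma^{1+13\delta}).$$
Here we used $r_{j+1}\ge\sigma^{m-1+7\delta}$. As in (6), $|v|/r_{j+1}=O(\sigma^{12\delta})$ on $D_{j+1}(1)$.

By (ii) and (7), there is then a map $G_{j+1}:D_{j+1}(1)\to D_{j+1}(2)$ with
$$\Phi_{j+1}\circ G_{j+1}=\Phi_{j+1}\circ G'+v=F_{j+1}\circ\Phi_{j+1},\qquad|G_{j+1}-G'|_{j+1}\le2|v|/r_{j+1}.$$
Consequently $\|P_{j+1}\|_{j+1,1}=O(\sigma^{1+13\delta})$. For small $\varepsilon$ this is less than $\sigma_{j+1}^{1+10\delta}=\sigma^{1+11\delta+10\delta^2}$, and the induction is complete.

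### 6.5 Convergence and measure of the parameter set

Let $E=\bigcap_jE_j$ and $\nu\in E$. By (11), $K_j$ converges in $C^1$ to an admissible curve $K$. The frequencies converge to some $\omega$, with $|\omega-\omega_j|\le Ca_j$. Thus $\mathrm{dist}(n\omega,\mathbb Z)\ge d_j/2$ for $1\le n\le N_j$, and $\omega$ is irrational. By (i) and (ii),
$$F_j(K_j(\xi),\nu)=K_j(\xi+\omega_j)+O(\sigma_j).$$
In the limit, $F(K(\xi),\nu)=K(\xi+\omega)$.

To prove (4), note that $\omega_j$ is uniformly bi-Lipschitz on $E_j$, with values in $[\varepsilon/(2C_0),2C_0\varepsilon]$. Hence integers $n\le1/(4C_0\varepsilon)$ exclude no parameters.

Group the remaining $n\le N_j$ into dyadic blocks $L\le n<2L$. Distinct fractions with denominators in one block are at least $1/(4L^2)$ apart. Since $d_j/L\le L^{-2}$, only $O(1+L^2|I'|)$ of them lie within $d_j/L$ of $\omega_j(I'\cap E_j)$. Each excludes a set of measure $O(d_j/L)$. Summing over the blocks,
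$$|I'\cap E_j\setminus E_{j+1}|\le C(\varepsilon d_j+|I'|N_jd_j)=C(\varepsilon\sigma_j^{1+2\delta}+|I'|\sigma_j^\delta).$$
Summation over $j$ gives (4). ∎

## 7 Conclusion

For boundaries in $W^{k,1}$, with $k$ real, the threshold for Lipschitz tori in strong fields is $k=3$. Above it, every table has a KAM curve for most strong fields. At the threshold, a generic strictly convex table has none in any nonzero field. With $k>4$, adiabatic invariance holds for all times in every strong field.

These results have definite limits. Theorem 1 provides one curve, for most fields, and does not concern the grazing curves of [3] at fixed $\mu$. Theorem 4 does not exclude invariant curves without a Lipschitz parametrization of the kind in section 2. We do not claim optimality in the Hölder scale, or for the exponent in Theorem 2.

## A Proof of proposition 1

Let $O$ be the centre of a Larmor circle through $z(s)$. For small $\mu$, all boundary points within $2\mu$ of $z(s)$ have abscissa in $[s-3\mu,s+3\mu]$. On this interval, $|z(t)-O|^2$ has second derivative at least $2-8\mu\max|\kappa|>0$. A circle crossing the boundary transversally at $z(s)$ therefore meets it at exactly one other point, again transversally. So $T$ and $T^{-1}$ are everywhere defined and continuous.

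The right-hand side of the equation for $h$ is a contraction of $[-3\mu,3\mu]$, and its fixed point is not zero. Put $\chi=\theta+b$. Then (3) gives
$$z(s_+)-z(s)=2\mu\sin\chi\,e^{i(\tau(s)+b)},$$
$$\tau(s)-\theta=\tau(s)+b-\chi,\qquad\tau(s_+)+\theta_+=\tau(s)+b+\chi .$$
These identities imply $O^+(s_+,\theta_+)=O^-(s,\theta)$. Thus $z(s_+)$ is the second intersection point, where the circle enters $Q$ in the direction $\tau(s_+)+\theta_+$. As $\theta_+-\theta=O(\mu)$, we have $\theta_+\in(0,\pi)$, and (3) is $T^{-1}$.

For the last assertion, let $b_+=\Delta(1)-b$, so that $\theta=\chi-b$ and $\theta_+=\chi-b_+$. The chord length $L=2\mu\sin\chi$ and the signed area $\mathcal A$ between the chord and the boundary satisfy
$$dL=\cos b_+\,ds_+-\cos b\,ds,\qquad d\mathcal A=\tfrac L2(\sin b_+\,ds_+-\sin b\,ds).$$
Hence
$$\cos\theta_+ds_+-\cos\theta\,ds=\cos\chi\,dL+\mu^{-1}d\mathcal A=d\big[\mu(\chi+\sin\chi\cos\chi)+\mu^{-1}\mathcal A\big].$$
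The bracket is periodic in $s$. ∎

## B Proof of proposition 2

The kernel $k$ is entire and decreases rapidly in every horizontal strip. For periodic $f$ and fixed $A'$, this gives
$$\sup_{|\mathrm{Im}\,s|<A'\sigma}|k_\sigma*f|\le C\|f\|_\infty, \tag{12}$$
$$\int_0^1\sup_{|s-x|<A'\sigma}|k_\sigma*f(s)|\,dx\le C\|f\|_{L^1}. \tag{13}$$

All moments of $k$ of positive order vanish. Taylor's formula and (1) then give $\|\tau_j-\tau\|_{L^1}\le C\sigma_j^{m+\alpha}$. The difference $g=\tau_{j+1}-\tau_j$ contains only harmonics $|n|\le1/\sigma_{j+1}$, so $g=k_{\sigma_{j+1}/2}*g$. By (13),
$$g^*(x):=\sup_{|s-x|<(A+1)\sigma_{j+1}}|g(s)|\qquad\text{satisfies}\qquad\int_0^1g^*\,dx\le C\sigma_j^{m+\alpha}. \tag{14}$$

1\. By (12), $\tau_j'$ is bounded on $|\mathrm{Im}\,s|<(A+1)\sigma_j$. Consider $\mathcal H=2\mu\sin(\theta+b)/\ell$ for $(s,\theta,\mu)\in V_j$ and for $h$ in the rectangle $|\mathrm{Re}\,h|\le3\varepsilon$, $|\mathrm{Im}\,h|\le\sigma_j$. There $\Delta=O(\varepsilon)$, and its derivatives in $s$ and $h$ are bounded. Hence $|\mathcal H|\le3\varepsilon$, and
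$$\partial_h\mathcal H,\ \partial_s\mathcal H,\ \partial_\theta\mathcal H=O(\varepsilon),\qquad\partial_\mu\mathcal H=O(1).$$
Comparison with real arguments gives $\mathrm{Im}\,\mathcal H=O(\sqrt\varepsilon\,\sigma_j)$. So $\mathcal H$ is a contraction of the rectangle into itself. Its fixed point is holomorphic, and varies by $O(\sqrt\varepsilon\,\sigma_j)$ over each $V_j$.

Changing $\tau$ changes the fixed point and $\theta_+$ by at most $C$ times the change of $\tau$ along the segment $[s,s+h]$. More precisely, it suffices to take the sum of the moduli of that change at the two ends and of its mean modulus on the segment. Since $\tau_j\to\tau$ uniformly on the real line, $f_j\to T^{-1}$.

2\. The preceding argument applies to both $\tau_j$ and $\tau_{j+1}$ at scale $\sigma_{j+1}$. Let $s=s(\xi)$, and let $h=h(\xi)$ be the real step of $f_j$ at the centre of the polydisc. Then
$$\sup_{V_{j+1}}|f_{j+1}-f_j|\le C\Big(g^*(s)+g^*(s+h)+\int_0^1g^*(s+uh)\,du\Big).$$
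Along the given curve, $h'(\xi)=O(\sqrt\varepsilon)$. For each $u\in[0,1]$, the map $\xi\mapsto s+uh$ is therefore a circle diffeomorphism with derivative at least $\frac18$. Integrating in $\xi$ and using (14) proves the claim. ∎

## References

1. V. I. Arnold, Small denominators and problems of stability of motion in classical and celestial mechanics, *Russian Math. Surveys* **18**:6 (1963), 85–191.
2. N. Berglund, Classical billiards in a magnetic field and a potential, arXiv:chao-dyn/9612016.
3. N. Berglund and H. Kunz, Integrability and ergodicity of classical billiards in a magnetic field, *J. Stat. Phys.* **83** (1996), 81–126.
4. A. Delshams and R. de la Llave, KAM theory and a partial justification of Greene's criterion for nontwist maps, *SIAM J. Math. Anal.* **31** (2000), 1235–1269.
5. R. Douady, *Applications du théorème des tores invariants*, thesis, Université Paris VII (1982).
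6. A. González-Enríquez, A. Haro and R. de la Llave, Singularity theory for non-twist KAM tori, *Mem. Amer. Math. Soc.* **227** (2014), no. 1067.
7. P. M. Gruber, Convex billiards, *Geom. Dedicata* **33** (1990), 205–226.
8. M. Herman, Sur les courbes invariantes par les difféomorphismes de l'anneau, *Astérisque* **103–104** (1983) and **144** (1986).
9. A. Hubacher, Instability of the boundary in the billiard ball problem, *Comm. Math. Phys.* **108** (1987), 483–488.
10. V. F. Lazutkin, The existence of caustics for a billiard problem in a convex domain, *Math. USSR Izv.* **7** (1973), 185–214.
11. Y. Liu and L. Wang, Moser's twist theorem revisited, arXiv:2502.10969.
12. J. Moser, A rapidly convergent iteration method and non-linear differential equations II, *Ann. Scuola Norm. Sup. Pisa* **20** (1966), 499–535.
13. J. Pöschel, A lecture on the classical KAM theorem, *Proc. Sympos. Pure Math.* **69** (2001), 707–732.
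14. J. Pöschel, KAM below $C^n$, arXiv:2104.01866.
15. M. Robnik and M. V. Berry, Classical billiards in magnetic fields, *J. Phys. A* **18** (1985), 1361–1378.
16. H. Rüssmann, On optimal estimates for the solutions of linear difference equations on the circle, *Celestial Mech.* **14** (1976), 33–37.
17. V. Zharnitsky, Invariant tori in Hamiltonian systems with impacts, *Comm. Math. Phys.* **211** (2000), 289–302.
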